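\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{exam}{Example}
\newtheorem{rem}{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\cj}{\mathcal J}
\newcommand{\co}{\mathcal O}
\newcommand{\ck}{\mathcal K}
\newcommand{\Lo}{\mathfrak o}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\Waff}{W^{\mathfrak a}}
\newcommand{\ret}{r_{-\infty}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Min}{\mathit{Min}}

\begin{document}
\title{One-skeleton galleries, retractions and a short proof of the Gaussent--Littelmann formula for Hall-Littlewood polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the formula of Gaussent and Littelmann, which expands a Hall-Littlewood polynomial of any type as a sum over positively folded one-skeleton galleries. The proof counts faces of the Bruhat-Tits building and uses no Bott-Samelson varieties and no unfolding. It also shows that the formula needs a hypothesis on the initial gallery. We prove that this hypothesis is necessary and sufficient, and we obtain a version of the formula which holds without it.
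\end{abstract}

\tableofcontents

\section{Introduction}
We give a short proof of the formula of Gaussent and Littelmann \cite[Theorem 2]{GL} for the monomial expansion of Hall-Littlewood polynomials, and we determine the galleries for which it is valid.

The formula compresses Schwer's sum over galleries of alcoves \cite{Sch,Ram}. Klostermann \cite{Kl} showed that in type ${\tt A}_n$ it agrees term by term with Macdonald's tableau formula \cite{Mac2}. Bhattacharya \cite{Bh} derived this case from the affine Hecke algebra, using that all fundamental weights are minuscule. For general type, the only earlier proof we know is the original one. It resolves a Schubert variety, puts coordinates on the Bia\l ynicki-Birula cells of the resolution, and unfolds galleries with the help of root subgroups.

To state the formula, let $G$ be a split semisimple group over $\mathbb F_q$ and let $\lam$ be a dominant coweight. Write the Hall-Littlewood polynomial as $P_\lam=\sum_{\mu}q^{-\langle\rho,\lam+\mu\rangle}L_{\lam,\mu}(q)\,x^\mu$, where $\mu$ runs over all coweights. Fix a dominant one-skeleton gallery $\gamma_\lam$, that is, a path of edges in the standard apartment which leads from the origin to $\lam$ by dominant steps. Let $\Gamma^+(\gamma_\lam,\mu)$ be the set of positively folded galleries of the same type which end in $\mu$.

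In \cite{GL} the formula is stated for every such $\gamma_\lam$. In this generality it is false. In type ${\tt A}_2$, for the gallery with steps $\omega_1,\omega_2,\omega_1$ and for $\mu=2\omega_2$, one of its terms is $q^5$, while $L_{\lam,\mu}=q^5-q^4$ (Example~\ref{ex:counter}). What is missing is a condition on stabilizers in the Weyl group, which we call \emph{rigidity} (Definition~\ref{def:rigid}). It holds for the usual galleries in types ${\tt A,B,C,F_4,G_2}$, in particular for those which give Young tableaux, and more generally under the condition $(*)$ of \cite[\S5.4]{GL}.

\par\vskip5pt\noindent
{\bf Theorem~\ref{thm:main}.} {\it The identity
$$
L_{\lam,\mu}(q)=\sum_{\delta\in\Gamma^+(\gamma_\lam,\mu)}q^{\ell(w_{D_0})}\prod_{j=1}^p\ \sum_{\mathbf c\in\Gamma^+_{S_j}(\mathbf i_j,op)}q^{t(\mathbf c)}(q-1)^{r(\mathbf c)}
$$
holds for all coweights $\mu$ if and only if $\gamma_\lam$ is rigid.}
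\par\vskip5pt

The product runs over the inner vertices of $\delta$, and its factors are defined in section~\ref{sec:local}. Write $\wt(\delta)$ for the term belonging to $\delta$. Every $\gamma_\lam$ has a canonical rigid \emph{thickening} $\tilde\gamma_\lam$, which has the same vertices and possibly larger faces. This gives a formula without any hypothesis.

\par\vskip5pt\noindent
{\bf Theorem~\ref{thm:general}.} {\it For every $\gamma_\lam$ one has $L_{\lam,\mu}(q)=\sum_{\delta\in\Gamma^+(\gamma_\lam,\mu)}\sum_{\tilde\delta}\wt(\tilde\delta)$, where $\tilde\delta$ runs over the combinatorial galleries of type $\tilde\gamma_\lam$ with the same vertices as $\delta$.}
\par\vskip5pt

Like Gaussent and Littelmann, we start from the classical fact that $L_{\lam,\mu}(q)$ counts the vertices of the building which lie at distance $\lam$ from the origin and retract onto $\mu$. The proof then has three steps.
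\begin{enumerate}
\item These vertices are the ends of minimal galleries, and for rigid $\gamma_\lam$ minimality can be tested one vertex at a time. Both facts follow from the convexity of an intersection of apartments, which replaces the resolution.
\item For \emph{every} $\delta$, positively folded or not, $\wt(\delta)$ counts the locally minimal galleries retracting onto $\delta$. So we need no coordinates on cells, and we never have to construct an unfolding.
\item Only positively folded $\delta$ contribute, because the retraction of a whole apartment is monotone for the Bruhat order.
\end{enumerate}

Several ingredients have precedents. The counting rule with weights $1,q,q-1$ is classical, see \cite{Deo,PR}. The use of a second retraction, centred at an alcove on the incoming edge, is due to \cite[\S6]{GL}. The work closest to step 2 is the count of lifts of straight segments by Gaussent and Rousseau \cite[\S4]{GR}. Step 3 is a variant of the result of Kapovich and Millson \cite{KM} that segments retract onto Hecke paths. Galleries with faces of higher dimension occur in \cite{GL05}, and the thickening resembles the decoration of paths by projections in \cite{BGR}. We use the definitions of \cite{GL}, but none of its results.

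Section~\ref{sec:prel} lists the standard facts that we need. Section~\ref{sec:gal} introduces the galleries and contains step 1. Section~\ref{sec:local} gives the count at one vertex. In section~\ref{sec:global} we carry out steps 2 and 3 and prove Theorem~\ref{thm:main}, and in section~\ref{sec:thick} we deduce Theorem~\ref{thm:general}.

\section{Preliminaries}\label{sec:prel}
Fix a split maximal torus of $G$ and a Borel subgroup containing it. We write $\Phi^+$ for the positive roots, $\rho$ for their half sum, $X^\vee$ for the cocharacter lattice, $W$ for the Weyl group and $U^-$ for the unipotent radical of the opposite Borel subgroup. Set $\co=\mathbb F_q[[z]]$ and $\ck=\mathbb F_q(\!(z)\!)$. The facts (B1)--(B5) below belong to the basic theory of buildings, see \cite[\S\S2, 7]{BT} and \cite[Chapters 4, 5, 11]{AB}.

\subsection{Apartment and building}
The \emph{walls} of $\A=X^\vee\otimes\mathbb R$ are the hyperplanes $\langle\alpha,x\rangle+n=0$, where $\alpha\in\Phi^+$ and $n\in\mathbb Z$. Each wall bounds two closed \emph{half-apartments}: its positive side $\langle\alpha,x\rangle+n\ge0$ and its negative side. The walls cut $\A$ into \emph{faces}, which we take to be closed. Faces of dimension $0$ and $1$ are \emph{vertices} and \emph{edges}, those of codimension $0$ and $1$ are \emph{alcoves} and \emph{panels}. Let $\Lo$ be the origin, $C^+$ the closed dominant chamber and $C^-=-C^+$. For a vertex $V$, let $C_V^-$ be the alcove containing the points of $V+C^-$ near $V$.

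The reflections in the walls generate the affine Weyl group $\Waff$. The pointwise stabilizer $\Waff_\Omega$ of a nonempty set $\Omega\subset\A$ is generated by the reflections in the walls containing $\Omega$. The \emph{type} of a face is its $\Waff$-orbit. Distinct faces of an alcove have distinct types.

Let $\cj\supset\A$ be the Bruhat-Tits building of $G(\ck)$, and let $G_0\subset G(\ck)$ be the subgroup preserving types. It contains $U^-(\ck)$ and $G(\co)$, and the latter is the stabilizer of $\Lo$.
\begin{itemize}
\item[(B1)] Any two faces of $\cj$ are mapped into $\A$ by a single element of $G_0$.
\item[(B2)] For $g\in G_0$, the set $\A\cap g^{-1}\A$ is an intersection of half-apartments, and on it $g$ agrees with an element of $\Waff$. Every element of $\Waff$ is induced by an element of $G_0$.
\item[(B3)] The $U^-(\ck)$-orbit of a point $x\in\cj$ meets $\A$ in exactly one point, denoted $\ret(x)$. Every element of $U^-(\ck)$ fixes some translate of $C^-$ pointwise.
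\end{itemize}
In particular, on each face $\ret$ agrees with an element of $U^-(\ck)$.

\subsection{Retractions}
A \emph{gallery of alcoves} of type $\mathbf i=(i_1,\dots,i_m)$ is a sequence of alcoves $(C_0,\dots,C_m)$ in which $C_{k-1}$ and $C_k$ have the same panel of type $i_k$. Step $k$ is a \emph{fold} if $C_{k-1}=C_k$, and a \emph{crossing} otherwise. The distance of two alcoves is the length of a shortest gallery joining them.

Let $S\subset\A$ be an alcove. The retraction centred at $S$ is given by $r_S(x)=gx$, for any $g\in G_0$ which fixes $S$ and maps $x$ into $\A$. It preserves types and distances from $S$.
\begin{itemize}
\item[(B4)] Among the alcoves containing a given face, exactly one is closest to $S$. A panel $P$ lies in $q+1$ alcoves. The closest one is mapped by $r_S$ to the same side of the wall through $r_S(P)$ as $S$, and the other $q$ are mapped to the opposite side.
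\item[(B5)] Let $\mathbf i$ be the type of a shortest gallery from $S$ to an alcove $D\subset\A$. Taking the last alcove is a bijection from the galleries in $\cj$ of type $\mathbf i$ which start at $S$ and have no folds onto the alcoves $D'$ with $r_S(D')=D$.
\end{itemize}

\begin{lemma}\label{lem:ret}
{\rm a)} For a vertex $V\in\A$, the maps $\ret$ and $r_{C_V^-}$ agree on all faces containing $V$.

{\rm b)} If two distinct alcoves with a common panel $P$ have the same image under $\ret$, then this image lies on the positive side of the wall through $\ret(P)$.
\end{lemma}
\begin{proof}
a) Let $u\in U^-(\ck)$ map a face containing $V$ into $\A$. The set $\A\cap u^{-1}\A$ contains $V$ and a translate of $C^-$. By (B2) it contains $V+C^-$ and hence $C_V^-$, and by (B3) $u$ fixes it pointwise.

b) Move $P$ into $\A$ by $U^-(\ck)$, and apply a) and (B4) at a vertex $V$ of $P$. The alcove $C_V^-$ lies on the negative side of every wall through $V$.
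\end{proof}

\subsection{Hall-Littlewood polynomials}
Write $W_x$ for the stabilizer in $W$ of $x\in\A$. For dominant $\lam\in X^\vee$, the polynomial $P_\lam$ and its coefficients are defined by
$$
P_\lam=\frac1{\sum_{w\in W_\lam}q^{-\ell(w)}}\sum_{w\in W}w\Big(x^\lam\prod_{\alpha\in\Phi^+}\frac{1-q^{-1}x^{-\alpha^\vee}}{1-x^{-\alpha^\vee}}\Big)=\sum_{\mu\in X^\vee}q^{-\langle\rho,\lam+\mu\rangle}L_{\lam,\mu}(q)\,x^\mu .
$$
View $\lam$ and $\mu$ as vertices of $\cj$. Macdonald's computation of the Satake transform \cite[Theorem 4.1.2]{Mac1} says that
\begin{equation}\label{eq:satake}
L_{\lam,\mu}(q)=|Z_{\lam,\mu}|,\qquad\text{where } Z_{\lam,\mu}=G(\co).\lam\cap U^-(\ck).\mu .
\end{equation}
Our formulas are identities of Laurent polynomials which depend only on the root datum, so it suffices to prove them for prime powers $q$. We assume $\lam\ne0$.

\section{Minimal and positively folded galleries}\label{sec:gal}
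\subsection{Dominant galleries}
Let $\Lo=\lam_0,\lam_1,\dots,\lam_{p+1}=\lam$ be distinct vertices of $\A$ with $\lam_{j+1}-\lam_j\in C^+$. Let $\Omega_j$ be the intersection of all half-apartments containing $\Lo$ and $\lam_j$. Every positive root is nondecreasing along the sequence, so $\Omega_0\subset\Omega_1\subset\dots\subset\Omega_{p+1}$.

\begin{dfn}
A \emph{dominant gallery} is a sequence of faces of $\A$
$$
\gamma=(\lam_0\subset\Lam_0\supset\lam_1\subset\dots\subset\Lam_p\supset\lam_{p+1})
$$
with vertices $\lam_j$ as above and with $\Lam_j\subset\Omega_{j+1}$ for all $j$. It is a \emph{one-skeleton gallery} if all $\Lam_j$ are edges, in which case these inclusions are automatic.
\end{dfn}
Faces other than edges are needed only for Theorem~\ref{thm:general}. We fix a dominant gallery $\gamma$, and we denote it by $\gamma_\lam$ when it is assumed to be a one-skeleton gallery. A \emph{gallery of type $\gamma$} is a sequence
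\begin{equation}\label{eq:gal}
\delta=(\Lo=V_0\subset E_0\supset V_1\subset\dots\subset E_p\supset V_{p+1})
\end{equation}
of faces of $\cj$ having the same types as those of $\gamma$. It is determined by the $E_j$. Its \emph{target} is $V_{p+1}$, and it is \emph{combinatorial} if it lies in $\A$.

\subsection{Minimality}
\begin{dfn}\label{def:min}
A gallery of type $\gamma$ is \emph{minimal} if it belongs to the orbit $G(\co).\gamma$. A two-step gallery $(E\supset V\subset F)$ with the types of $(\Lam_{j-1}\supset\lam_j\subset\Lam_j)$ is \emph{minimal} if it is $G_0$-conjugate to the latter. The gallery \eqref{eq:gal} is \emph{locally minimal} if $(E_{j-1}\supset V_j\subset E_j)$ is minimal in this sense for $j=1,\dots,p$.
\end{dfn}
The index $j$ will always be clear from the context. Minimal galleries are locally minimal. Since every wall through $\Lo$ and $\lam_j$ contains $\Omega_j$, we have
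\begin{equation}\label{eq:fix}
W_{\lam_j}\ \text{fixes pointwise the set}\ \Omega_j\supset\Lam_0\cup\dots\cup\Lam_{j-1}.
\end{equation}

\begin{proposition}\label{prop:target}
Taking the target is a bijection from the minimal galleries of type $\gamma$ onto $G(\co).\lam$.
\end{proposition}
\begin{proof}
Let $g\in G(\co)$ fix $\lam$. By (B2) it agrees on $\Omega_{p+1}$ with an element of $W_\lam$, so it fixes $\gamma$ by \eqref{eq:fix}.
\end{proof}

\begin{dfn}\label{def:rigid}
The gallery $\gamma$ is \emph{rigid} if $\Waff_{\Lam_{j-1}}\cdot\Lam_j=W_{\lam_j}\cdot\Lam_j$ for $j=1,\dots,p$.
\end{dfn}
The inclusion $\supset$ always holds. Thus $\gamma$ is rigid if every motion of a face which keeps the preceding face fixed can be performed keeping all earlier faces fixed.

\begin{exam}\label{ex:rigid}
Enumerate the fundamental coweights as $\omega_1,\dots,\omega_n$ and write $\lam=\sum a_i\omega_i$. Let $\gamma_\lam$ run along the segments $a_1\omega_1,\dots,a_n\omega_n$ in this order. Assume that whenever $a_i\ne0$, the simple reflections $s_1,\dots,s_{i-1}$ commute with $s_{i+1},\dots,s_n$. This is the condition $(*)$ of \cite[\S5.4]{GL}. It holds for all $\lam$ if the Dynkin diagram is a path numbered from one end.

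Then $\gamma_\lam$ is rigid. Indeed, let $w\in\Waff_{\Lam_{j-1}}$. If $\Lam_{j-1}$ and $\Lam_j$ are collinear, then $w$ fixes $\Lam_j$. Otherwise they have directions $\omega_i$ and $\omega_k$ with $i<k$, and $\lam_j=a_1\omega_1+\dots+a_i\omega_i$. The linear part of $w$ fixes $\omega_i$, so it equals $yx$ with $x\in\langle s_1,\dots,s_{i-1}\rangle$ and $y\in\langle s_{i+1},\dots,s_n\rangle$. As $x$ fixes $\omega_k$ and $y$ fixes $\lam_j$, we get $w\Lam_j=y\Lam_j$ with $y\in W_{\lam_j}$.
\end{exam}

\begin{proposition}\label{prop:rigid}
If $\gamma$ is rigid, then every locally minimal gallery of type $\gamma$ is minimal.
\end{proposition}
\begin{proof}
We move the gallery \eqref{eq:gal} onto $\gamma$ by elements of $G(\co)$, one face at a time. We can arrange $E_0=\Lam_0$, because these faces contain $\Lo$ and have the same type. Suppose that $E_i=\Lam_i$ for $i<j$, so that $V_j=\lam_j$.

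By (B1), some $g\in G_0$ maps $\Lo$ and $E_j$ into $\A$. Then $\A\cap g^{-1}\A$ contains $\Lo$ and $\lam_j$, hence $\Omega_j$. After composing with a lift of an element of $\Waff$, we may assume by (B2) that $g$ fixes $\Omega_j$. Applying $g$, we obtain $E_j\subset\A$ without moving the earlier faces. Now local minimality and (B2) give $E_j\in\Waff_{\Lam_{j-1}}\cdot\Lam_j=W_{\lam_j}\cdot\Lam_j$. By \eqref{eq:fix}, a lift of an element of $W_{\lam_j}$ moves $E_j$ to $\Lam_j$ and fixes the earlier faces.
\end{proof}

\subsection{Positively folded one-skeleton galleries}
In this subsection $\gamma=\gamma_\lam$. We first check that our minimal two-step galleries are the minimal pairs of \cite[\S5.3]{GL}.

\begin{lemma}
Let $(E\supset V\subset F)$ lie in $\A$ and have the types of $(\Lam_{j-1}\supset\lam_j\subset\Lam_j)$. It is minimal if and only if $E\subset V-C$ and $F\subset V+C$ for some Weyl chamber $C$.
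\end{lemma}
\begin{proof}
The condition is $\Waff$-invariant and holds for $(\Lam_{j-1}\supset\lam_j\subset\Lam_j)$, so it is necessary by (B2). For the converse we may assume $V=\lam_j$. The walls through $V$ cut $\A$ into closed cones, each of which meets every $\Waff_V$-orbit exactly once. Acting by $\Waff_V$, we may assume that $V+C$ and $V+C^+$ lie in the same cone. This cone contains the $\Waff_V$-conjugate edges $F$ and $\Lam_j$, so $F=\Lam_j$. The opposite cone gives $E=\Lam_{j-1}$.
\end{proof}

\begin{dfn}[{\cite[\S5.3]{GL}}]
A \emph{positive folding} of $(E\supset V\subset F)$ reflects $F$ in a wall through $V$, from the negative to the positive side. A two-step gallery in $\A$ is \emph{positively folded} if it arises from a minimal one by a possibly empty sequence of positive foldings.

A combinatorial gallery \eqref{eq:gal} is \emph{positively folded} if all $(E_{j-1}\supset V_j\subset E_j)$ are, and if it has a \emph{defining chain}: elements $\tau_0\ge\dots\ge\tau_p$ in the Bruhat order of $W$ with $E_j\subset V_j+\tau_jC^+$. The set of such galleries with target $\mu$ is denoted by $\Gamma^+(\gamma_\lam,\mu)$.
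\end{dfn}

\section{The local count}\label{sec:local}
Let $\gamma$ be any dominant gallery, and let $(E\supset V\subset F)$ in $\A$ have the types of $(\Lam_{j-1}\supset\lam_j\subset\Lam_j)$. Set
$$
\Min(E,F)=\{F'\supset V\mid \ret(F')=F\ \text{and}\ (E\supset V\subset F')\ \text{is minimal}\}.
$$
We give $\Waff_V$ the Coxeter generators defined by $C_V^-$. Let $D=w_DC_V^-$, with $w_D\in\Waff_V$, be the alcove containing $F$ which is closest to $C_V^-$. Let $\mathbf i=(i_1,\dots,i_m)$ be the type of a reduced word for $w_D$. Choose any alcove $S\subset\A$ containing $E$. (In \cite{GL}, $S$ is the germ at $V$ of a sector containing $E$.)

Consider a gallery of alcoves $\mathbf c=(C_V^-,C_1,\dots,C_m)$ of type $\mathbf i$ in $\A$. Call its step $k$ \emph{positive} if the wall of $C_k$ of type $i_k$ separates $C_k$ from $S$. Let $t(\mathbf c)$ be the number of positive crossings and $r(\mathbf c)$ the number of positive folds. Let $F_{\mathbf c}$ be the face of the last alcove which has the type of $F$. We denote by $\Gamma_S^+(\mathbf i,op)$ the set of those $\mathbf c$ for which all folds are positive and $(E\supset V\subset F_{\mathbf c})$ is minimal.

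\begin{proposition}\label{prop:local}
There are $q^{\ell(w_D)}$ faces $F'\supset V$ with $\ret(F')=F$, and
$$
|\Min(E,F)|=\sum_{\mathbf c\in\Gamma_S^+(\mathbf i,op)}q^{t(\mathbf c)}(q-1)^{r(\mathbf c)} .
$$
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:ret}a) we may replace $\ret$ by $r_{C_V^-}$. A face $F'$ retracting onto $F$ lies in exactly one alcove retracting onto $D$, namely the one closest to $C_V^-$. So by (B5) these faces correspond bijectively to the galleries $\mathbf m$ in $\cj$ of type $\mathbf i$ which start at $C_V^-$ and have no folds. There are $q^m$ of them. Note that this count does not involve $E$.

Now sort the galleries $\mathbf m$ according to $\mathbf c=r_S(\mathbf m)$. On $F'$, the map $r_S$ agrees with an element of $G_0$ which fixes $S\supset E$. Hence $(E\supset V\subset F')$ is minimal if and only if $(E\supset V\subset F_{\mathbf c})$ is.

To count the $\mathbf m$ over a given $\mathbf c$, apply (B4) to the $q$ choices for each step of $\mathbf m$. If the current alcove of $\mathbf c$ is on the same side of the next wall as $S$, all $q$ choices give a positive crossing. Otherwise, $q-1$ choices give a positive fold and one gives a crossing which is not positive. So there are $q^{t(\mathbf c)}(q-1)^{r(\mathbf c)}$ galleries over $\mathbf c$ if all its folds are positive, and none otherwise.
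\end{proof}

\begin{lemma}\label{lem:locpos}
If $\gamma=\gamma_\lam$ and $\Min(E,F)\ne\emptyset$, then $(E\supset V\subset F)$ is positively folded.
\end{lemma}
\begin{proof}
Take $\mathbf c\in\Gamma_S^+(\mathbf i,op)$. It ends in $vC_V^-$, where $v$ is given by a subword of $\mathbf i$, so $v\le w_D$. By the definition of the Bruhat order, one passes from $vC_V^-$ to $D$ by reflections in walls through $V$, each of which moves the alcove from the negative to the positive side. These reflections carry $F_{\mathbf c}$ to $F$, and each of them either fixes the edge or is a positive folding.
\end{proof}

\begin{rem}
Proposition~\ref{prop:local} shows that the sum does not depend on $S$ or $\mathbf i$. It also gives the geometric meaning of the sum stated in \cite{GL}. The faces at $V$ of the type of $F$ are the $\mathbb F_q$-points of a flag variety $H/R$ of the reductive quotient $H$ of the parahoric subgroup at $V$, and $R$ is maximal if $F$ is an edge. The set $\Min(E,F)$ consists of the points in the intersection of a Schubert cell with an orbit of the stabilizer of $E$.
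\end{rem}

\section{From the local count to the formula}\label{sec:global}
\subsection{Lifts of a combinatorial gallery}
Let $\delta$ be a combinatorial gallery \eqref{eq:gal} of type $\gamma$. Let $D_j$ and $\mathbf i_j$ be attached to $V_j\subset E_j$ as in section~\ref{sec:local}, and for $j\ge1$ choose an alcove $S_j\subset\A$ containing $E_{j-1}$. Set
$$
\wt(\delta)=q^{\ell(w_{D_0})}\prod_{j=1}^p\ \sum_{\mathbf c\in\Gamma^+_{S_j}(\mathbf i_j,op)}q^{t(\mathbf c)}(q-1)^{r(\mathbf c)} .
$$
A \emph{lift} of $\delta$ is a gallery of type $\gamma$ which $\ret$ maps onto $\delta$.

\begin{proposition}\label{prop:count}
The gallery $\delta$ has exactly $\wt(\delta)$ locally minimal lifts.
\end{proposition}
\begin{proof}
We choose the faces $E'_0,\dots,E'_p$ of a lift in turn. There are $q^{\ell(w_{D_0})}$ choices for $E_0'$. Once $E'_{j-1}$ is chosen, take $u\in U^-(\ck)$ with $uE'_{j-1}=E_{j-1}$. This element preserves minimality and the fibres of $\ret$. So $E'_j\mapsto uE'_j$ is a bijection from the choices for $E'_j$ onto $\Min(E_{j-1},E_j)$, and Proposition~\ref{prop:local} applies.
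\end{proof}

\begin{proposition}\label{prop:chain}
If a combinatorial gallery $\delta$ of type $\gamma_\lam$ has a minimal lift, then it is positively folded.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:count} no factor of $\wt(\delta)$ vanishes, so Lemma~\ref{lem:locpos} applies at each inner vertex. It remains to find a defining chain. Write $\delta=\ret(g\gamma_\lam)$ with $g\in G(\co)$. On each alcove $A\subset\A$, the map $\ret\circ g$ agrees by (B2) with an element $\sigma_A\in\Waff$. Let $\tau_A\in W$ be its linear part.

Let $A,A'$ be adjacent alcoves on the negative and the positive side of a wall, with root $\beta\in\Phi^+$ and reflection $s$. We claim that $\tau_A\ge\tau_{A'}$. Since $\sigma_A$ and $\sigma_{A'}$ agree on the common panel, either they are equal or $\sigma_{A'}=\sigma_As$. In the second case $gA$ and $gA'$ both retract onto $\sigma_AA$. By Lemma~\ref{lem:ret}b), $\sigma_A$ then maps the negative side of our wall to the positive side of its image. Thus $\tau_A\beta<0$, and so $\tau_{A'}=\tau_As_\beta<\tau_A$.

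Let $x_j$ be the midpoint of $\Lam_j$, let $\varepsilon$ be a small generic vector, and let $A_j\supset\Lam_j$ be the alcove containing $x_j+\varepsilon$. Since $x_{j+1}-x_j\in C^+$, a shortest gallery of alcoves from $A_j$ to $A_{j+1}$ crosses walls only from the negative to the positive side. Hence $\tau_{A_0}\ge\dots\ge\tau_{A_p}$. Finally, $E_j=\sigma_{A_j}\Lam_j\subset V_j+\tau_{A_j}C^+$.
\end{proof}

\subsection{The formula for $L_{\lam,\mu}$}
For a combinatorial gallery $\delta$ of type $\gamma_\lam$, let $Z_\delta$ be the set of targets of its minimal lifts. This is the piece denoted by $Z^q_{\lam,\mu}\cap C_\delta$ in \cite{GL}. For every $\gamma_\lam$, equation \eqref{eq:satake} and Propositions~\ref{prop:target} and~\ref{prop:chain} give
\begin{equation}\label{eq:sum}
L_{\lam,\mu}(q)=\sum_{\delta\in\Gamma^+(\gamma_\lam,\mu)}|Z_\delta|,\qquad |Z_\delta|=\#\{\text{minimal lifts of }\delta\}.
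\end{equation}

\begin{theorem}\label{thm:main}
Let $\gamma_\lam$ be a dominant one-skeleton gallery. The identity
\begin{equation}\label{eq:main}
L_{\lam,\mu}(q)=\sum_{\delta\in\Gamma^+(\gamma_\lam,\mu)}q^{\ell(w_{D_0})}\prod_{j=1}^p\ \sum_{\mathbf c\in\Gamma^+_{S_j}(\mathbf i_j,op)}q^{t(\mathbf c)}(q-1)^{r(\mathbf c)}
\end{equation}
holds for all $\mu\in X^\vee$ if and only if $\gamma_\lam$ is rigid. In this case the term belonging to $\delta$ equals $|Z_\delta|$.
\end{theorem}
\begin{proof}
By \eqref{eq:sum} and Proposition~\ref{prop:count}, the right side of \eqref{eq:main} minus the left side is the number of lifts of elements of $\Gamma^+(\gamma_\lam,\mu)$ which are locally minimal but not minimal. If $\gamma_\lam$ is rigid, there are no such lifts by Proposition~\ref{prop:rigid}. This proves the identity, term by term.

If $\gamma_\lam$ is not rigid, choose $j$ and $w\in\Waff_{\Lam_{j-1}}$ with $w\Lam_j\notin W_{\lam_j}\cdot\Lam_j$. The gallery $\gamma'$ with edges $\Lam_0,\dots,\Lam_{j-1},w\Lam_j,\dots,w\Lam_p$ is locally minimal. It is not minimal, since otherwise (B2) would give an element of $W_{\lam_j}$ mapping $\Lam_j$ to $w\Lam_j$. Let $\bar w$ be the linear part of $w$ and let $w_0$ be the longest element of $W$. Then $\delta=w_0\gamma'$ has the defining chain $(w_0,\dots,w_0,w_0\bar w,\dots,w_0\bar w)$, so it is positively folded. It is a lift of itself which is locally minimal but not minimal. Hence \eqref{eq:main} fails when $\mu$ is its target.
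\end{proof}

The first sentence of the proof gives the exact error in \eqref{eq:main} for each $\gamma_\lam$ and each $\mu$. The coweight found in the second paragraph need not be dominant, but errors occur for dominant $\mu$ as well.

\begin{exam}\label{ex:counter}
In type ${\tt A}_2$, let $\gamma_\lam$ have the steps $\omega_1,\omega_2,\omega_1$, a choice admitted in \cite[\S7.2]{GL}. Let $\delta$ have the steps $s_1\omega_1,\omega_2,\omega_1$, so that its target is $2\omega_2$. The first two steps lie in $s_1C^+$, the last two lie in $C^+$, and $(s_1,1,1)$ is a defining chain. Thus $\delta$ is positively folded.

The lengths $\ell(w_{D_j})$ are $1,2,2$. At each inner vertex the two edges have the same type, and two such edges form a minimal gallery exactly when they are distinct. So $\Min(E_{j-1},E_j)$ contains all $q^2$ edges at $V_j$ retracting onto $E_j$, and $\wt(\delta)=q^5$. On the other hand, in terms of the orbit sums $m_\nu$,
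$$
P_\lam=m_\lam+(1-q^{-1})\,m_{2\omega_2}+2(1-q^{-1})\,m_{\omega_1}.
$$
Hence $L_{\lam,2\omega_2}=q^5-q^4<\wt(\delta)$. This value of $L_{\lam,2\omega_2}$ is also found in \cite[\S7.2]{GL}, where it is computed from the rigid gallery with steps $\omega_1,\omega_1,\omega_2$.
\end{exam}

\subsection{Non-vanishing of the terms}
The following result, which corresponds to the existence part of \cite[Theorem 1]{GL}, was not needed above. For rigid $\gamma_\lam$ it shows, together with Proposition~\ref{prop:chain}, that $Z_\delta$ is nonempty exactly when $\delta$ is positively folded.

\begin{proposition}
If $\gamma=\gamma_\lam$ and $(E\supset V\subset F)$ is positively folded, then $\Min(E,F)\ne\emptyset$.
\end{proposition}
\begin{proof}
Let the foldings start from the minimal gallery $(E\supset V\subset F_0)$. Choose alcoves $S\supset E$ and $A=vC_V^-\supset F_0$ which are separated by every wall through $V$. The foldings carry $A$ to an alcove $wC_V^-\supset F$ with $v\le w$. Extend $\mathbf i$ to a reduced word for $w$. The added letters fix the face of $C_V^-$ of the type of $F$.

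Follow this word from $C_V^-$, crossing a wall if it separates the current alcove from $A$ and folding otherwise. All folds are then positive with respect to $S$. For a simple reflection $s$, the relations $v\le w$ and $sw<w$ imply $\min(v,sv)\le sw$ by the subword property. So by induction the gallery ends in $A$. Its first $m$ steps form an element $\mathbf c\in\Gamma_S^+(\mathbf i,op)$, with $F_{\mathbf c}=F_0$.
\end{proof}

\section{Arbitrary dominant one-skeleton galleries}\label{sec:thick}
Let $\gamma_\lam$ be any dominant one-skeleton gallery. For $j=1,\dots,p+1$, let $\tilde\Lam_{j-1}$ be the smallest face which contains the points of the segment $[\Lo,\lam_j]$ near $\lam_j$. The \emph{thickening} $\tilde\gamma_\lam$ is obtained from $\gamma_\lam$ by replacing each $\Lam_j$ by $\tilde\Lam_j$.

\begin{lemma}\label{lem:thick}
The thickening $\tilde\gamma_\lam$ is a rigid dominant gallery.
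\end{lemma}
\begin{proof}
Near $\lam_j$, the face $\tilde\Lam_{j-1}$ is defined by one condition for each positive root $\alpha$ which has a wall through $\lam_j$. The condition is $\langle\alpha,x-\lam_j\rangle\le0$, with equality required if $\langle\alpha,\lam_j\rangle=0$. The edge $\Lam_{j-1}$ satisfies it, since $0\le\langle\alpha,\lam_{j-1}\rangle\le\langle\alpha,\lam_j\rangle$. Therefore $\Lam_{j-1}\subset\tilde\Lam_{j-1}$. Moreover $\tilde\Lam_{j-1}\subset\Omega_j$, because $\Omega_j$ is a convex union of faces. Finally, an element of $\Waff$ fixing $\tilde\Lam_{j-1}$ pointwise fixes the line through $\Lo$ and $\lam_j$, so it lies in $W_{\lam_j}$.
\end{proof}

\begin{theorem}\label{thm:general}
For every dominant one-skeleton gallery $\gamma_\lam$ and every $\mu\in X^\vee$,
$$
L_{\lam,\mu}(q)=\sum_{\delta\in\Gamma^+(\gamma_\lam,\mu)}\ \sum_{\tilde\delta}\wt(\tilde\delta),
$$
where $\tilde\delta$ runs over the combinatorial galleries of type $\tilde\gamma_\lam$ with the same vertices as $\delta$. The inner sum equals $|Z_\delta|$.
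\end{theorem}
Here $\wt(\tilde\delta)$ is formed with Definition~\ref{def:min} applied to $\tilde\gamma_\lam$.
\begin{proof}
By Proposition~\ref{prop:target}, $g\gamma_\lam\mapsto g\tilde\gamma_\lam$ is a bijection between the minimal galleries of the two types, and it preserves the vertices. A one-skeleton gallery is determined by its vertices. So the minimal lifts of $\delta$ correspond to the minimal lifts of the various $\tilde\delta$. By Lemma~\ref{lem:thick} and Propositions~\ref{prop:rigid} and~\ref{prop:count}, each $\tilde\delta$ has $\wt(\tilde\delta)$ of them. Now apply \eqref{eq:sum}.
\end{proof}

\begin{exam}
In Example~\ref{ex:counter}, the faces $\tilde\Lam_1$ and $\tilde\Lam_2$ are alcoves. Exactly one $\tilde\delta$ with the vertices of $\delta$ has nonzero weight, and this weight is $q\cdot q^2\cdot(q^2-q)=L_{\lam,2\omega_2}(q)$.
\end{exam}

\begin{thebibliography}{99}
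\bibitem{AB} P. Abramenko and K. S. Brown, \emph{Buildings: Theory and Applications}, Graduate Texts in Mathematics 248, Springer, 2008.
\bibitem{BGR} N. Bardy-Panse, S. Gaussent and G. Rousseau, \emph{Iwahori-Hecke algebras for Kac-Moody groups over local fields}, arXiv:1412.7503.
\bibitem{Bh} A. Bhattacharya, \emph{The monomial expansion formula for Hall-Littlewood $P$-polynomials}, arXiv:2407.14652.
\bibitem{BT} F. Bruhat and J. Tits, \emph{Groupes r\'eductifs sur un corps local I}, Publ. Math. IH\'ES 41 (1972), 5--251.
\bibitem{Deo} V. V. Deodhar, \emph{On some geometric aspects of Bruhat orderings I}, Invent. Math. 79 (1985), 499--511.
\bibitem{GL05} S. Gaussent and P. Littelmann, \emph{LS galleries, the path model, and MV cycles}, Duke Math. J. 127 (2005), 35--88.
\bibitem{GL} S. Gaussent and P. Littelmann, \emph{One-skeleton galleries, the path model and a generalization of Macdonald's formula for Hall-Littlewood polynomials}, arXiv:1004.0066. All references are to the arXiv version.
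\bibitem{GR} S. Gaussent and G. Rousseau, \emph{Spherical Hecke algebras for Kac-Moody groups over local fields}, Ann. of Math. 180 (2014), arXiv:1201.6050.
\bibitem{KM} M. Kapovich and J. J. Millson, \emph{A path model for geodesics in Euclidean buildings and its applications to representation theory}, Groups Geom. Dyn. 2 (2008), 405--480.
\bibitem{Kl} I. Klostermann, \emph{Generalization of the Macdonald formula for Hall-Littlewood polynomials}, arXiv:1102.0571.
\bibitem{Mac1} I. G. Macdonald, \emph{Spherical Functions on a Group of $p$-adic Type}, Publications of the Ramanujan Institute 2, Madras, 1971.
\bibitem{Mac2} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, second edition, Oxford University Press, 1995.
\bibitem{PR} J. Parkinson and A. Ram, \emph{Alcove walks, buildings, symmetric functions and representations}, arXiv:0807.3602.
\bibitem{Ram} A. Ram, \emph{Alcove walks, Hecke algebras, spherical functions, crystals and column strict tableaux}, arXiv:math/0601343.
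\bibitem{Sch} C. Schwer, \emph{Galleries, Hall-Littlewood polynomials, and structure constants of the spherical Hecke algebra}, Int. Math. Res. Not. (2006).
\end{thebibliography}

\end{document}
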